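# Momentum convexity for reductive groups beyond the strongly stable set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weinstein's convexity theorem for a noncompact group $G$ requires every momentum value to have compact stabilizer. We remove this requirement. Suppose that $G$ acts properly and that the momentum map is proper modulo $G$. Then the closure of the momentum image meets a most split Cartan subalgebra $\mathfrak t\oplus\mathfrak a$, unique up to conjugacy. Up to the Weyl group, the intersection is a tube $\Delta_++\mathfrak a$ over a convex locally polyhedral set, and the fibres over this tube are connected modulo $G$. Weinstein's theorem is the case $\mathfrak a=0$. On less split Cartan subalgebras, both convexity and connectedness can fail.

## 1. Introduction

Throughout, $G$ is a reductive Lie group in the sense of [Kn, §VII.2], for example a connected semisimple group with finite centre. It comes with a Cartan involution $\theta$, a decomposition $G=K\exp\mathfrak s$, and an invariant form $B$ that is negative definite on $\mathfrak k$ and positive definite on $\mathfrak s$. Moreover $\operatorname{Ad}G\subset\operatorname{Int}\mathfrak g_{\mathbb C}$.

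We identify $\mathfrak g^*$ with $\mathfrak g$ by $B$ and write $gx$ for $\operatorname{Ad}(g)x$. Subscripts, as in $G_x$ and $\mathfrak s_x$, denote centralizers. Momentum maps are equivariant. The *strongly stable set* is $\mathcal D=\{x\in\mathfrak g: G_x\text{ is compact}\}$.

### 1.1. Known results

For compact groups, convexity is due to Kirwan [Ki]. The version relative to an open set is due to Lerman, Meinrenken, Tolman and Woodward [LMTW]. Weinstein deduced the following.

**Theorem W** ([We, Theorem 3.3]). *Let $G$ be connected with compact centre. Let $\mathcal V\subset\mathcal D$ be an invariant open set whose intersection with a closed Weyl chamber $\mathfrak t^K_+$ of $K$ is convex. Let $M$ be a connected Hamiltonian $G$-manifold whose momentum map $J:M\to\mathcal V$ is proper. Then $J(M)\cap\mathfrak t_+^K$ is convex, locally polyhedral and closed in $\mathcal V\cap\mathfrak t^K_+$, and the fibres of $J$ are connected.*

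Weinstein states this for semisimple $G$. His proof, which applies [LMTW] to $J^{-1}(\mathfrak k)$, is unaffected by a compact centre; see also [Pa1, §2].

Later work extends or refines this theorem in three directions.

- Zung [Zu] treats Hamiltonian spaces of proper quasi-symplectic groupoids. The coadjoint action groupoid is proper only over subsets of $\mathcal D$.
- Paradan [Pa1, §2], building on Weinstein, Duflo–Vargas and Hochs, assumes only that the action and $J:M\to\mathfrak g$ are proper. He shows that these assumptions force $J(M)\subset\mathcal D$.
- Deltour [De] and Paradan [Pa2] compute the polyhedra for holomorphic orbits.

None of these results allows momentum values outside $\mathcal D$, and I know of no extension of Theorem W that does. This is a serious restriction: $\mathcal D$ is empty unless $\operatorname{rank}G=\operatorname{rank}K$. In particular, it is empty for $SL(n,\mathbb R)$ with $n\ge3$ and for all complex semisimple groups.

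### 1.2. The new theorem

Each $x\in\mathfrak g$ is uniquely a sum $x_e+x_h+x_n$ of commuting elements, with $x_e$ conjugate into $\mathfrak k$ (elliptic), $x_h$ conjugate into $\mathfrak s$ (hyperbolic), and $x_n\in[\mathfrak g,\mathfrak g]$ nilpotent. Put $x_s=x_e+x_h$. Let $\mathfrak c_G$ be the set of semisimple orbits, with the quotient topology of
$$\pi=\pi_G:\mathfrak g\to\mathfrak c_G,\qquad x\mapsto Gx_s .$$

Cartan subalgebras are always $\theta$-stable. We write them as $\mathfrak h=\mathfrak t\oplus\mathfrak a$, with $\mathfrak t\subset\mathfrak k$ and $\mathfrak a\subset\mathfrak s$, and use the following notation.

- $W=N_K(\mathfrak h)/Z_K(\mathfrak h)$.
- The *imaginary* roots are those vanishing on $\mathfrak a$. Each is compact or noncompact. Their Weyl group is $W_i$.
- A *chamber* is a closed Weyl chamber $C\subset\mathfrak t$ of $W_i$. The convex subset of $C$ on which no noncompact imaginary root vanishes is $C'$.
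- The stabilizer $\Gamma$ of $C$ in $W$ acts on $\mathfrak t$ as a reflection group (Lemma 5). A *positive cone* is a set $\mathfrak t_+=C\cap D$, where $D$ is a closed Weyl chamber of that reflection group.

To include the relative form of Theorem W, call an invariant open set $\mathcal U\subset\mathfrak g$ a *window* if:

1. $x\in\mathcal U$ if and only if $x_e\in\mathcal U$;
2. for every $\mathfrak h$ and $C$, each component $V$ of $\mathcal U\cap C$ is convex, and if $V\not\subset C'$ then $W_iV$ is convex.

The main example is $\mathcal U=\mathfrak g$. Every $\mathcal V$ in Theorem W is also a window.

**Definition.** A Hamiltonian $G$-manifold $(M,J)$ is *admissible* over a window $\mathcal U$ if $G$ acts properly, $J(M)\subset\mathcal U$, and the induced map
$$j:Q=M/G\longrightarrow\pi(\mathcal U)$$
is proper.

For $G$ semisimple and $\mathcal U=\mathfrak g$, the last condition says that the spectral radius of $\operatorname{ad}J$ is a proper function on $M/G$.

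**Theorem 1.** *Let $M$ be admissible over $\mathcal U$, with $M/G$ nonempty and connected. Let $I$ be the closure of $J(M)$ in $\mathcal U$. Among the Cartan subalgebras meeting $I$, choose $\mathfrak h=\mathfrak t\oplus\mathfrak a$ with $\dim\mathfrak a$ maximal.*

**(a)** *The subalgebra $\mathfrak h$ is unique up to conjugacy, and $\{J(m)_h:m\in M\}=G\mathfrak a$.*

**(b)** *There are a positive cone $\mathfrak t_+$ and a convex, locally polyhedral set $\Delta_+$, closed in $\mathcal U\cap\mathfrak t_+$, such that*
$$I\cap(\mathfrak t_++\mathfrak a)=\Delta_++\mathfrak a,\qquad I\cap\mathfrak h=W(\Delta_++\mathfrak a).$$
*No noncompact imaginary root vanishes at any point of $\Delta_+$.*

**(c)** *For every $x\in I\cap\mathfrak h$, the fibre $j^{-1}(\pi x)$ is nonempty and connected. If only imaginary roots vanish on $x_h$, then $x\in J(M)$ and this fibre is the reduced space $J^{-1}(Gx)/G$.*

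**(d)** *$\mathfrak a=0$ if and only if $J(M)\subset\mathcal D$.*

**(e)** *For any Cartan subalgebra $\mathfrak h_1=\mathfrak t_1\oplus\mathfrak a_1$, we have $I\cap\mathfrak h_1=(I\cap\mathfrak t_1)+\mathfrak a_1$. For each chamber $C_1\subset\mathfrak t_1$, the set $I\cap C_1'$ is a union of convex locally polyhedral sets, and this union is locally finite in $\mathcal U\cap C_1'$.*

Suppose that $G$ is connected and $\mathfrak a=0$. Then $W$ is the Weyl group of $K$, and the stabilizers of momentum values are connected. So (b) and (c) become the conclusions of Theorem W. The spaces in Theorem W are admissible, so Theorem 1 contains it. Theorem W is also an input to our proof.

**Corollary 2.** *Let a connected reductive group $G$ act properly on a connected Hamiltonian $G$-manifold $M$, with $M/G$ compact. Then $\operatorname{rank}G=\operatorname{rank}K$ and $J(M)\subset\mathcal D$. The set $J(M)\cap\mathfrak t_+^K$ is a convex polytope, and the fibres of $J$ are connected.*

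Indeed, $M$ is admissible over $\mathfrak g$, and compactness of $j(Q)$ forces $\mathfrak a=0$. In particular, the hypothesis $J(M)\subset\mathcal D$ in Hochs's quantization theorem for cocompact actions [Ho] follows from properness of the action.

**Corollary 3.** *In Theorem 1, let $G$ be connected, complex and semisimple. Then the elliptic parts of the momentum values meet $\mathfrak t_+^K$ in a convex locally polyhedral set $\Delta_+$. Their semisimple parts form exactly the set $G(\Delta_++i\mathfrak t)$. Every fibre of $j$ is connected.*

This follows because all Cartan subalgebras are conjugate and there are no imaginary roots.

**Method.** The key geometric fact is that the set of orbits whose momentum is *not* strongly stable is connected (§4). Reduction by unipotent radicals then permits an induction on $G$ (§§5–6). The induction is modelled on Jacquet modules and the uniqueness of cuspidal support in representation theory. The use of nearest points in §4 is borrowed from Kirwan's method.

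## 2. Preliminaries

Call a continuous map of locally compact Hausdorff spaces *monotone* if it is proper and surjective with connected fibres. Under a monotone map, preimages of connected sets are connected. Monotone maps are stable under base change. Orbit spaces of proper actions on manifolds are locally compact, locally connected and metrizable.

Call $x\in\mathfrak g$ *normal* if $[x,\theta x]=0$. By Richardson–Slodowy [RS], $\pi$ induces a homeomorphism
$$\{\text{normal elements}\}/K\ \cong\ \mathfrak c_G. \tag{1}$$
Also $x_s\in\overline{Gx}$ for every $x$. For normal $x$, the group $G_x=K_x\exp\mathfrak s_x$ is reductive.

A *Levi subgroup* $L$ is the centralizer of an abelian subspace of $\mathfrak s$, or equivalently of one element of $\mathfrak s$. Levi subgroups are reductive and form finitely many $K$-conjugacy classes. Let $\mathfrak a_L$ be the intersection of $\mathfrak s$ with the centre of $\mathfrak l$. Then $L=Z_G(\mathfrak a_L)$, and $L={}^0L\times\exp\mathfrak a_L$ with ${}^0L$ reductive with compact centre.

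By (1), the natural map $\mathfrak c_L\to\mathfrak c_G$ is continuous and proper. If $\mathcal U$ is a window, so are $\mathcal U\cap\mathfrak l$ and $\mathcal U\cap{}^0\mathfrak l$, because a Cartan subalgebra of $\mathfrak l$ has the same imaginary roots in $\mathfrak l$ as in $\mathfrak g$.

Put
$$\mathcal D_L=\{x\in\mathfrak l: L_x/\exp\mathfrak a_L\text{ is compact}\},\qquad \mathfrak d_L=\pi_L(\mathcal D_L).$$
The set $\mathcal D_L$ is open, and ${}^0L$ acts properly on it [We, Corollaries 2.4 and 2.13]. For $x\in\mathcal D_L$, the algebra $\mathfrak l_x$ contains no nonzero nilpotent element. Hence $\mathcal D_L$ consists of semisimple elements and equals $\pi_L^{-1}(\mathfrak d_L)$. It meets no proper Levi subalgebra of $\mathfrak l$.

A normal $x\in\mathfrak l$ lies in $\mathcal D_L$ exactly when $\mathfrak l\cap\mathfrak s_x=\mathfrak a_L$, that is, when $\mathfrak a_L$ is maximal abelian in $\mathfrak s_x$.

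If $\mathfrak h=\mathfrak t\oplus\mathfrak a$ is a Cartan subalgebra and $L=Z_G(\mathfrak a)$, then $\mathfrak a_L=\mathfrak a$ and $\mathcal D_L\cap(C+\mathfrak a)=C'+\mathfrak a$. Elements of $\mathfrak h$ that are $L$-conjugate are $W_i$-conjugate. Therefore
$$\pi_L:C+\mathfrak a\to\mathfrak c_L\quad\text{is a closed embedding.} \tag{2}$$

**Lemma 4.**

*(a) Every point of $\mathfrak c_L$ is the image of a point of $\mathfrak d_{L'}$ for some Levi subgroup $L'\subset L$.*

*(b) If $x_1\in\mathcal D_{L_1}$ and $x_2\in\mathcal D_{L_2}$ are normal and $G$-conjugate, then some $k\in K$ carries $(L_1,x_1)$ to $(L_2,x_2)$.*

*(c) Let $\mathfrak h=\mathfrak t\oplus\mathfrak a$ be a Cartan subalgebra and $L=Z_G(\mathfrak a)$. Then $G$-conjugate elements of $\mathfrak h\cap\mathcal D_L$ are $W$-conjugate.*

*Proof.* (a) Take a normal representative $x$. Let $L'$ be the centralizer in $L$ of a maximal abelian subspace of $\mathfrak l\cap\mathfrak s_x$.

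(b) By (1) we may assume $x_1=x_2=x$. Then $\mathfrak a_{L_1}$ and $\mathfrak a_{L_2}$ are maximal abelian in $\mathfrak s_x$, hence conjugate under $K_x$.

(c) Take $k$ as in (b), with $L_1=L_2=L$. Both $k\mathfrak t$ and $\mathfrak t$ are maximal abelian in $\mathfrak k\cap\mathfrak l_{x_2}$. So we can correct $k$ by an element of $K\cap L_{x_2}$ to make it normalize $\mathfrak h$. ∎

The next lemma is a known feature of real Weyl groups (compare [Vo]).

**Lemma 5.** *The stabilizer $\Gamma\subset W$ of a chamber $C$ acts on $\mathfrak t$ as a group generated by reflections.*

*Proof.* The group $\Gamma$ is the stabilizer of the element $\rho\in\mathfrak t$ corresponding to the half-sum of the imaginary roots positive on $C$. The centralizer of $\mathfrak a$ in $\mathfrak g_\rho$ is $\mathfrak h$. Thus $\mathfrak g_\rho$ is quasi-split, and $\Gamma$ is its restricted Weyl group.

Each restricted root reflection is represented in a connected subgroup of $G_\rho$, whose Lie algebra $\mathfrak g'$ is the derived algebra of the centralizer of the root hyperplane. This algebra is quasi-split of real rank one, so it is $\mathfrak{sl}_2(\mathbb R)$, $\mathfrak{sl}_2(\mathbb C)$ or $\mathfrak{su}(2,1)$. In each case $\dim(\mathfrak t\cap\mathfrak g')\le1$. The representative fixes the orthogonal complement of $\mathfrak t\cap\mathfrak g'$ in $\mathfrak t$. So it acts on $\mathfrak t$ trivially or by a reflection. ∎

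We also need the real version of the connectedness of Springer fibres. The proof is the classical gallery argument.

**Lemma 6.** *Let $n\in\mathfrak g$ be nilpotent. In each conjugacy class of parabolic subalgebras, those containing $n$ form a nonempty connected set.*

*Proof.* A nilpotent element lies in some minimal parabolic subalgebra. Applying this in Levi quotients shows that every parabolic containing $n$ contains a minimal one containing $n$. So it suffices to treat minimal parabolics. If one of these contains $n$, its unipotent radical does too.

Let $\mathfrak b$ and $\mathfrak b'$ be minimal parabolics containing $n$. By the Bruhat decomposition they share a maximal split abelian subalgebra. They therefore correspond to positive systems $R$ and $R'$ of restricted roots, and $n$ lies in the sum of the root spaces for $R\cap R'$.

If $R\ne R'$, choose a simple root $\alpha$ of $R$ outside $R'$. Then $n$ lies in the unipotent radical of the parabolic $\mathfrak q\supset\mathfrak b$ attached to $\alpha$. So all minimal parabolics inside $\mathfrak q$ contain $n$. They form a connected set containing $\mathfrak b$ and $s_\alpha\mathfrak b$. The system $s_\alpha R$ shares more roots with $R'$ than $R$ does, and induction finishes the proof. ∎

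## 3. The strongly stable part

From now on, $M$ is admissible over $\mathcal U$.

**Lemma 7.** *There is a ${}^0G$-manifold $M_0$, admissible over $\mathcal U\cap{}^0\mathfrak g$, and a homeomorphism $Q\cong(M_0/{}^0G)\times\mathfrak a_G$ under which $j=j_0\times\mathrm{id}$.*

*Proof.* It suffices to split off one line at a time. Let $\xi\in\mathfrak a_G$ be a unit vector, and write $G=G_1\times\exp\mathbb R\xi$ with $\mathfrak g_1=\xi^\perp$. Let $\chi:G\to\mathbb R$ be the second coordinate.

The character $\chi$ vanishes on the compact stabilizers. So the slice theorem and an invariant partition of unity give a smooth function $u$ on $M$ with $u(gm)=u(m)+\chi(g)$. Its Hamiltonian vector field is $G$-invariant. With the appropriate sign, its flow $\varphi_t$ satisfies
$$u\circ\varphi_t=u,\qquad J\circ\varphi_t=J+t\xi .$$
Since $\mathcal U+\mathbb R\xi=\mathcal U$ and $j$ is proper, an integral curve stays over a compact subset of $Q$ during any bounded time interval. By invariance, the flow is complete.

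The functions $u$ and $B(J,\xi)$ have Poisson bracket $\pm1$. Their common zero set $M_1$ is therefore a closed symplectic $G_1$-submanifold. The map $(m,s,t)\mapsto\exp(s\xi)\varphi_t(m)$ is a $G_1$-equivariant diffeomorphism $M_1\times\mathbb R^2\to M$, and it pulls $J$ back to $J|_{M_1}+t\xi$. This gives the splitting and the admissibility of $M_1$. ∎

**Lemma 8.** *Let $\Omega$ be a component of $j^{-1}(\mathfrak d_G)$. There are a Cartan subalgebra $\mathfrak t\oplus\mathfrak a_G$, a chamber $C$, a component $V$ of $\mathcal U\cap C$, and a convex locally polyhedral set $\Delta$, closed in $V\cap C'$, such that $j:\Omega\to\pi(\Delta+\mathfrak a_G)$ is monotone.*

*Proof.* By Lemma 7 we may assume $\mathfrak a_G=0$. Then $\mathcal D_G=\mathcal D$ is nonempty, so there is a Cartan subalgebra $\mathfrak t\subset\mathfrak k$.

Choose a component $X$ of $J^{-1}(\mathcal D)$ lying over $\Omega$. It maps onto $\Omega$. The components of $\mathcal U\cap\mathcal D\cap\mathfrak t^K_+$ are convex sets of the form $V\cap C'$. Thus $J(X)$ lies in one of the open sets $\mathcal V=G^0(V\cap C')$, where $G^0$ is the identity component.

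Let $Y\subset\mathcal V$ be compact. By admissibility, $J^{-1}(Y)\subset GY_1$ for some compact $Y_1\subset J^{-1}(\mathcal D)$. The set $\{g:gJ(Y_1)\cap Y\neq\emptyset\}$ is compact, because $G$ acts properly on $\mathcal D$. Hence $J^{-1}(Y)$ is compact, and $J:X\to\mathcal V$ is proper.

Apply Theorem W to $G^0$ and $X$, and put $\Delta=J(X)\cap C$. By (2), the fibre of $j|_\Omega$ over $\pi\lambda$, for $\lambda\in\Delta$, is the image of the connected set $X\cap J^{-1}(\lambda)$. Finally, $j|_\Omega$ is proper onto its image because $\Omega$ is closed in $j^{-1}(\mathfrak d_G)$. ∎

## 4. The complement of the strongly stable part is connected

**Proposition 9.** *If $Q$ is connected, then $\Sigma=Q\setminus j^{-1}(\mathfrak d_G)$ is connected or empty.*

*Proof.* By Lemma 7, assume $\mathfrak a_G=0$. Assume also $\Sigma\neq\emptyset$. Then every component $\Omega$ of $Q\setminus\Sigma$ has nonempty boundary $\partial\Omega\subset\Sigma$.

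**Step 1. It suffices to show that each $\partial\Omega$ is connected.**

Suppose this holds and $\Sigma=\Sigma_1\sqcup\Sigma_2$, with both parts closed. Let $Q_i$ be the union of $\Sigma_i$ and all $\Omega$ with $\partial\Omega\subset\Sigma_i$. Then $Q=Q_1\sqcup Q_2$.

A point of $\Sigma_1$ has a connected neighbourhood $O$ missing $\Sigma_2$. Any $\Omega$ meeting $O$ has a boundary point in $O$, so $O\subset Q_1$. Thus $Q_1$ is open, and likewise $Q_2$. So one of them is empty.

**Step 2. Reduction to a subset of $\mathfrak t$.**

Fix $\Omega$, and take $\mathfrak t,C,V,\Delta$ from Lemma 8. Give $\mathfrak t$ the inner product $\langle\ ,\ \rangle=-B$, and identify $C$ with $\pi(C)$ by (2). Let $\hat\Delta$ be the closure of $\Delta$ in $V$, and put
$$F=\hat\Delta\setminus\Delta=\bigcup_{\alpha\text{ noncompact}}\hat\Delta\cap\ker\alpha .$$
This is a finite union of convex sets closed in $V$.

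Since $j$ is proper, $j(\overline\Omega)=\hat\Delta$, and $j:\partial\Omega\to F$ is a proper surjection. For $f\in F$ and $\varepsilon>0$, the set
$$\Omega_\varepsilon=\{q\in\Omega:|j(q)-f|<\varepsilon\}$$
is connected by Lemma 8. Its closure is compact for small $\varepsilon$. The fibre of $\partial\Omega\to F$ over $f$ is the nested intersection $\bigcap_\varepsilon\overline{\Omega_\varepsilon}$, hence is connected. Thus $\partial\Omega\to F$ is monotone, and it suffices to prove that $F$ is connected.

**Step 3. A cross-section at $f\in F$.**

This step is Harish-Chandra's descent combined with the Guillemin–Sternberg cross-section. Choose $\varepsilon>0$ such that distinct eigenvalues of $\operatorname{ad}f$ are more than $2\varepsilon$ apart. Let $U$ be the set of all $f+z$ with $z\in\mathfrak g_f$ and $\operatorname{ad}_{\mathfrak g}z$ of spectral radius less than $\varepsilon$.

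For $y\in U$, the operator $\operatorname{ad}y$ is invertible on $\mathfrak g_f^\perp$. Also $\operatorname{ad}f$ is obtained from $\operatorname{ad}y$ by functional calculus, using the function that sends each $\varepsilon$-disc about an eigenvalue of $\operatorname{ad}f$ to its centre. So $gU\cap U\neq\emptyset$ implies $gf=f$. It follows that $G\times_{G_f}U\to\mathfrak g$ is an open embedding. Its image is an invariant neighbourhood of $f$, and so contains $\pi^{-1}(\pi f)$.

Put $M_f=J^{-1}(U)$. This is a submanifold, and $M_f/G_f$ is an open subset of $Q$ containing $j^{-1}(\pi f)$. The space $T_mM_f$ is the symplectic orthogonal of $\mathfrak g_f^\perp\cdot m$. On the latter, the symplectic form is $\pm B(J(m),[\cdot,\cdot])$, which is nondegenerate. Thus $M_f$ is symplectic, and $G_f$ acts on it properly with momentum map $J$.

**Step 4. Nearest points stay in $F$.**

*Claim.* Let $f\in F$, and let $\gamma\in\mathfrak t$ be central in $\mathfrak g_f$. Let $\lambda_t$ be the point nearest to $f-t\gamma$ in the closure of $\Delta$ in $\mathfrak t$. Then $\lambda_t\in F$ for all small $t>0$.

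We have $\lambda_t\to f$, so $\lambda_t\in\hat\Delta$ for small $t$. Suppose that $\lambda_t\in\Delta$ along a sequence $t\to0$. Choose $m_t\in M_f$ over $\Omega$ with $J(m_t)=\lambda_t$. Consider the $G_f$-invariant function
$$\psi_t=B(J-f+t\gamma,\ J-f+t\gamma)\quad\text{on }M_f .$$

First, $\psi_t$ has a local maximum at $m_t$. Indeed, an element of $\mathfrak g_f$ near $\lambda_t$ is $G_f$-conjugate to a nearby element of $\mathfrak g_{\lambda_t}$. The compact group $G_{\lambda_t}\subset G_f$ then conjugates it into $C$. So for $m$ near $m_t$, the value $J(m)$ is $G_f$-conjugate to some $\lambda\in C$. Since $\Omega$ is open, $\lambda\in\Delta$. Hence
$$\psi_t(m)=-|\lambda-f+t\gamma|^2\le\psi_t(m_t).$$

In particular $d\psi_t(m_t)=0$. By the momentum map equation, the vector field of $\eta_t=\lambda_t-f+t\gamma$ vanishes at $m_t$. The centralizer of $\eta_t$ in $\mathfrak g_f$ is $\mathfrak g_{\lambda_t}$, which contains no nonzero nilpotent element.

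By properness of $j$ and Step 3, after passing to a subsequence there are $g_t\in G_f$ with $g_tm_t\to m_0\in M_f$. The element
$$n=J(m_0)-f=\lim g_t(\lambda_t-f)$$
is nilpotent, because $\pi(n)=\pi(0)$. Let $H$ be the stabilizer of $m_0$ in $G_f$. It fixes $n$. By the slice theorem, $\operatorname{Lie}H$ contains a $G_f$-conjugate of $\eta_t$ for small $t$. Therefore $n=0$.

So $J(m_0)=f$ is fixed by $G_f$. Moving $m_0$ in its orbit, we may assume $H\subset K_f$. We apply the Marle–Guillemin–Sternberg normal form for proper actions (see [BL]). It identifies an invariant neighbourhood of $m_0$ with an invariant neighbourhood of $[e,0,0]$ in
$$G_f\times_H\big((\operatorname{Lie}H)^\perp\times S\big),\qquad\text{with}\quad J[g,\nu,v]=f+g\big(\nu+J_S(v)\big).$$
Here the orthogonal complement is taken in $\mathfrak g_f$, and $S$ is a symplectic $H$-module with quadratic momentum map $J_S$. In this model,
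$$\psi_t[g,\nu,v]=B\big(\nu+J_S(v)+t\gamma,\ \nu+J_S(v)+t\gamma\big).$$

Since $f\notin\mathcal D$, the subspace $\mathfrak s_f\subset(\operatorname{Lie}H)^\perp$ is nonzero, and $B$ is positive definite on it. So $\psi_t$ is strictly convex as $\nu$ moves in a direction in $\mathfrak s_f$. Hence no $\psi_t$ has a local maximum anywhere in this neighbourhood. But the neighbourhood contains $m_t$ for small $t$ in our subsequence. This contradiction proves the claim.

**Step 5. $F$ is connected.**

Since $F\ne\emptyset$, the definition of a window says that the open set $W_iV$ is convex. Choose a smooth strictly convex function $\phi$ on it with compact sublevel sets, and average it so that it is $W_i$-invariant. When $\mathcal U=\mathfrak g$, one can take $\phi(\lambda)=|\lambda|^2$.

Let $F_0$ be a component of $F$. It is open and closed in $F$. Let $f$ minimize $\phi$ on $F_0$, and put $\gamma=\nabla\phi(f)$. By invariance, every root vanishing on $f$ vanishes on $\gamma$. So $\gamma$ is central in $\mathfrak g_f$, and Step 4 gives $\lambda_t\in F_0$ for small $t>0$.

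The nearest point satisfies
$$\langle f-t\gamma-\lambda_t,\ \lambda-\lambda_t\rangle\le0\qquad(\lambda\in\hat\Delta). \tag{3}$$
Taking $\lambda=f$ gives $\langle\gamma,\lambda_t-f\rangle\le-|\lambda_t-f|^2/t$. By Taylor's formula,
$$0\le\phi(\lambda_t)-\phi(f)\le\big(-1/t+O(1)\big)\,|\lambda_t-f|^2 .$$
Hence $\lambda_t=f$ for small $t$. Now (3) says that $\langle\gamma,\lambda-f\rangle\ge0$ on $\hat\Delta$. So $f$ is the unique minimizer of $\phi$ on $\hat\Delta$.

Every component of $F$ contains this same point. Therefore $F$ is connected. ∎

## 5. Parabolic reduction

For a Levi subgroup $L$, put
$$E_L=Q\times_{\mathfrak c_G}\mathfrak c_L .$$
Write $L=G_\xi$ with $\xi\in\mathfrak s$. Let $\mathfrak n$ be the sum of the positive eigenspaces of $\operatorname{ad}\xi$, and let $P=LN$ be the corresponding parabolic subgroup. Let $\operatorname{pr}:\mathfrak p=\mathfrak l\oplus\mathfrak n\to\mathfrak l$ be the projection.

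**Proposition 10.** *The space $M_L=J^{-1}(\mathfrak p)/N$, with momentum map induced by $\operatorname{pr}\circ J$, is a Hamiltonian $L$-manifold, admissible over $\mathcal U\cap\mathfrak l$. The natural map $\beta:M_L/L\to E_L$ is monotone.*

*Proof.* The group $N$ is closed and has no nontrivial compact subgroup. So it acts freely and properly on $M$. Since $\mathfrak p=\mathfrak n^\perp$, the space $M_L$ is the Marsden–Weinstein quotient of $M$ by $N$ at $0$. It is a Hamiltonian manifold for $L=P/N$ with the stated momentum map. The $L$-action is proper because the $P$-action on $J^{-1}(\mathfrak p)$ is proper.

For $y\in\mathfrak p$ we have $\operatorname{pr}y=\lim_{t\to\infty}\exp(-t\xi)y$, so $\pi_G(\operatorname{pr}y)=\pi_G(y)$. Thus the momentum image lies in $\mathcal U\cap\mathfrak l$, and
$$\beta(Pm)=\big(Gm,\ \pi_L(\operatorname{pr}J(m))\big)$$
is well defined.

The map $M_L/L\to Q$ is proper. Indeed, $G=PK$, so for compact $Y\subset M$ the preimage of $GY/G$ is the image of the compact set $KY\cap J^{-1}(\mathfrak p)$. It follows that $\beta$ is proper and that $M_L$ is admissible.

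It remains to examine the fibres. Write a point of $E_L$ as $(Gm,\pi_Lx)$, with $x\in\mathfrak l$ normal and $J(m)=x+n$, where $n\in\mathfrak g_x$ is nilpotent.

Suppose that $Pgm$ lies in the fibre over this point. The Jordan components $gx$ and $gn$ lie in $\mathfrak p$. The semisimple element $gx$ is $N$-conjugate to $\operatorname{pr}(gx)$, which is $L$-conjugate to $x$. So we may choose the representative $g$ in $G_x$. Conversely, if $g\in G_x$ and $gn\in\mathfrak p$, then $Pgm$ lies in the fibre.

Now $\xi\in\mathfrak s_x$, so $P_x=P\cap G_x$ is a parabolic subgroup of $G_x$. We have shown that the fibre is a continuous image of
$$\{P_xg\in P_x\backslash G_x:\ n\in g^{-1}\mathfrak p_x\}.$$
This set is nonempty and connected by Lemma 6, applied to $G_x$. ∎

Call a component $Z$ of some $E_L$ a *piece* of *type* $L$, and let $|Z|$ be its image in $Q$. By Proposition 10, pieces are open in $E_L$. The map $E_L\to Q$ is proper. So for fixed $L$, the sets $|Z|$ form a locally finite family of closed sets.

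For pieces $Z'$ and $Z$ of types $L'$ and $L$, write $Z'\le Z$ if $L'\subset L$ and $E_{L'}\to E_L$ maps $Z'$ into $Z$. Every piece lies above a minimal one. By Lemma 4(a), and because $\mathcal D_L$ meets no proper Levi subalgebra,
$$Z\text{ is minimal}\iff\text{the projection of $Z$ to $\mathfrak c_L$ lies in }\mathfrak d_L. \tag{4}$$
Conjugation by $K$ permutes the pieces, preserving the order and the sets $|Z|$.

**Proposition 11.** *If $Q$ is connected, all minimal pieces have the same image in $Q$.*

*Proof.* We use induction on $\dim G$. If $Q=E_G$ is minimal, it is the only piece. Otherwise every minimal piece has proper type.

Let $Z$ have type $L\neq G$. Let $X\subset M_L$ be the open and closed invariant subset with $X/L=\beta^{-1}(Z)$. Then $X$ is admissible and $X/L$ is connected. For $L'\subset L$, base change gives a monotone map
$$(X/L)\times_{\mathfrak c_L}\mathfrak c_{L'}\longrightarrow Z\times_{\mathfrak c_L}\mathfrak c_{L'} ,$$
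whose target is the preimage of $Z$ in $E_{L'}$. So the pieces of $X$ correspond bijectively to the pieces below $Z$, compatibly with the order and with the maps to $Q$.

By induction, all minimal pieces below $Z$ have one and the same image $\kappa(Z)\subset Q$. The set $\kappa(Z)$ does not change if we replace $Z$ by a smaller piece or by a $K$-conjugate.

Suppose that $Z_1$ and $Z_2$ have proper types and $q\in|Z_1|\cap|Z_2|$. By Lemma 4(a), there are pieces $Z_i'\le Z_i$, of types $L_i'$, containing points $(q,c_i)$ with $c_i\in\mathfrak d_{L_i'}$. By Lemma 4(b), $Z_1'$ and $Z_2'$ are $K$-conjugate. Hence $\kappa(Z_1)=\kappa(Z_2)$.

Let $L$ run through representatives of the finitely many classes of proper Levi subgroups. By Lemma 4(a), the corresponding sets $|Z|$ form a locally finite closed cover of $\Sigma$. So $\kappa$ defines a locally constant function on $\Sigma$. It is constant by Proposition 9. For a minimal piece we have $|Z|=\kappa(Z)$, which completes the proof. ∎

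## 6. Proof of Theorem 1

The set $j(Q)$ is closed in $\pi(\mathcal U)$, and $y_s\in\overline{Gy}$ for all $y$. Hence, for semisimple $x$,
$$x\in I\iff\pi x\in j(Q). \tag{5}$$

**Part (e).** Put $L_1=Z_G(\mathfrak a_1)$. By (5) and the surjectivity of $\beta$, an element $x\in\mathfrak h_1$ lies in $I$ exactly when $\pi_{L_1}x$ lies in the image of $M_{L_1}/L_1$. Lemma 7 for $M_{L_1}$ gives the first assertion.

By Lemmas 8 and 4(c), each component of the part of $M_{L_1}/L_1$ over $\mathfrak d_{L_1}$ contributes finitely many convex locally polyhedral sets to $I\cap C_1'$. By properness, only finitely many components contribute over a given compact subset of $\mathcal U\cap C_1'$. This proves (e).

**Construction of $\mathfrak h$.** Fix a minimal piece $Z$, of type $L$. Apply Lemma 8 to $\beta^{-1}(Z)\subset M_L/L$, using (4). We obtain a Cartan subalgebra $\mathfrak h=\mathfrak t\oplus\mathfrak a$ with $\mathfrak a=\mathfrak a_L$, a chamber $C$, and a convex locally polyhedral set $\Delta\subset C'$ such that
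$$Z\longrightarrow\pi_L(\Delta+\mathfrak a)\quad\text{is surjective with connected fibres.} \tag{6}$$
We prove (a)–(d) for this $\mathfrak h$. In (a) we also show that it is conjugate to the one in the statement.

**Parts (a) and (d).** By (6), the hyperbolic parts of the momentum values over $|Z|$ form the set $G\mathfrak a$. The same reasoning applies to any minimal piece. So Proposition 11 gives
$$G\mathfrak a_{L'}=G\mathfrak a\quad\text{whenever $L'$ is the type of a minimal piece.} \tag{7}$$

Let $m\in M$. By Lemma 4(a), some $E_{L_1}$ contains a point $(Gm,c)$ with $c\in\mathfrak d_{L_1}$. Then $J(m)_h\in G\mathfrak a_{L_1}$. Below the piece containing this point there is a minimal piece, of some type $L'\subset L_1$. Since $\mathfrak a_{L_1}\subset\mathfrak a_{L'}$, equation (7) gives $J(m)_h\in G\mathfrak a$. This proves the formula in (a).

The subalgebra $\mathfrak h$ meets $I$, by (5) and (6). Suppose that $\mathfrak h_1$ also meets $I$. By (e), (5) and the formula just proved, $\mathfrak a_1\subset G\mathfrak a$. Choose $\xi\in\mathfrak a_1$ with the same centralizer as $\mathfrak a_1$. By (1), there is $k\in K$ with $k\xi\in\mathfrak a$. Then $\mathfrak h$ centralizes $k\mathfrak a_1$, so $k\mathfrak a_1\subset\mathfrak a$.

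If equality holds, $k\mathfrak t_1$ and $\mathfrak t$ are both maximal abelian in $\mathfrak k\cap\mathfrak l$, so $\mathfrak h_1$ is conjugate to $\mathfrak h$. This completes (a).

If $\mathfrak a=0$, then $L=G$ and $Z=Q$, so $J(M)\subset\mathcal D$ by (4). The converse follows from (a), since elements of $\mathcal D$ are elliptic. This proves (d).

**Every piece of type $L$ is minimal.** Otherwise there is a minimal piece of type $L'\subsetneq L$. Some element of $\mathfrak a_{L'}$ has centralizer $\mathfrak l'$, whereas every element of $G\mathfrak a$ has centralizer of dimension at least $\dim\mathfrak l$. This contradicts (7).

Now let $x\in\mathfrak h$ and $q\in Q$ satisfy $j(q)=\pi x$. The point $(q,\pi_Lx)$ lies in a minimal piece. Hence $x\in\mathcal D_L$, and $q\in|Z|$ by Proposition 11. By (6) and Lemma 4(c),
$$x=wx'\quad\text{for some } w\in W\text{ and }x'\in\Delta+\mathfrak a\text{ with }(q,\pi_Lx')\in Z. \tag{8}$$
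In particular, $I\cap\mathfrak h=W(\Delta+\mathfrak a)$.

**Part (b).** Put
$$E=\{(q,x)\in Q\times(C+\mathfrak a):j(q)=\pi x\}.$$
By (2), $E$ is a subspace of $E_L$ containing $Z$. So $Z$ is a component of $E$. The group $\Gamma$ acts on $E$ through the second factor.

We claim that $E=\Gamma Z$. Let $(q,x)\in E$, and take $w$ as in (8). The chambers $C$ and $wC$ both contain $x_e$. They therefore differ by a product of reflections in imaginary roots vanishing on $x$. These roots are compact because $x\in\mathcal D_L$, so the reflections lie in $W$ and fix $x$. Correcting $w$ by them, we may take $w\in\Gamma$. This proves the claim, and it gives
$$I\cap(C+\mathfrak a)=\Gamma\Delta+\mathfrak a .$$

Let $\Gamma_Z$ be the stabilizer of $Z$ in $\Gamma$. It preserves $\Delta$. If $w\in\Gamma$ fixes some $\lambda\in\Delta$, then $w$ fixes a point $(q,\lambda)\in Z$. Therefore
$$\text{every element of $\Gamma$ with a fixed point in $\Delta$ belongs to }\Gamma_Z. \tag{9}$$

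Let $D$ be any closed Weyl chamber of the reflection group of Lemma 5 that meets $\Delta$. We show that
$$\text{every $\Gamma_Z$-orbit in $\Delta$ meets }D. \tag{10}$$
Fix $\lambda\in\Delta\cap D$, and let $\nu$ be a point of the given orbit nearest to $\lambda$. Suppose that a reflecting hyperplane strictly separates $\nu$ from $\lambda$. It meets $\Delta$, by convexity. By (9) its reflection lies in $\Gamma_Z$, and it moves $\nu$ closer to $\lambda$, a contradiction.

So $\nu$ and $\lambda$ lie in a common closed Weyl chamber $D_1$. Some element of $\Gamma$ fixing $\lambda$ carries $D_1$ to $D$. By (9) it lies in $\Gamma_Z$. This proves (10).

Each $\Gamma$-orbit meets $D$ exactly once, so (10) gives $\Gamma\Delta\cap D=\Delta\cap D$. Put $\mathfrak t_+=C\cap D$ and $\Delta_+=\Delta\cap D$. Then $\Delta_+\subset C'$ is convex and locally polyhedral, and $\Gamma\Delta_+=\Gamma\Delta$. Both formulas in (b) follow. Also $\Delta_+=I\cap\mathfrak t_+$ is closed in $\mathcal U\cap\mathfrak t_+$.

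**Part (c).** We may assume $x=\lambda+\xi$ with $\lambda\in\Delta_+$ and $\xi\in\mathfrak a$. Let $q\in j^{-1}(\pi x)$. Since $E=\Gamma Z$, there is $w\in\Gamma$ with $w(q,x)\in Z$. Then $w\lambda\in\Delta$.

By (10), there is $v\in\Gamma_Z$ with $vw\lambda\in D$, and so $vw\lambda=\lambda$. By (9), $vw\in\Gamma_Z$. Hence $w\in\Gamma_Z$ and $(q,x)\in Z$. So $j^{-1}(\pi x)$ is the fibre of $Z$ over $\pi_Lx$. It is nonempty and connected by (6).

If only imaginary roots vanish on $\xi$, then $\mathfrak g_x=\mathfrak l_x$, which contains no nonzero nilpotent element. Thus $\pi^{-1}(\pi x)=Gx$. This gives the last assertion of (c) and completes the proof. ∎

## 7. Examples and sharpness

**Every $G$ has admissible spaces.** Let $X$ be a compact connected Hamiltonian $K$-manifold. The symplectically induced space is
$$M=(T^*G\times X)/\!/K=G\times_K(\mathfrak s\times X),\qquad J[g,z,y]=g\big(z+J_X(y)\big).$$
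The action is proper. The function $B(J,J)=|z|^2-|J_X|^2$ is proper on $M/G$ and factors through $j$. So $M$ is admissible over $\mathfrak g$. If $G$ is noncompact, this function takes positive values. Then $J(M)\not\subset\mathcal D$, and Theorem W does not apply.

**Rank-one perturbations.** Let $G=U(p,q)$ act on $\mathbb C^d$, where $d=p+q$, preserving the form $\langle u,v\rangle=\sum\epsilon_ku_k\bar v_k$ with $\epsilon_k=\pm1$. Identify $\mathfrak g$ with the self-adjoint operators by multiplication by $i$. Let $A=\operatorname{diag}(a_1,\dots,a_d)$ with $a_1<\dots<a_d$, and put
$$M=GA\times\mathbb C^d,\qquad J(A',v)=A'+\langle\,\cdot\,,v\rangle v .$$
The stabilizer of $A$ is the diagonal torus. So the action is proper, and $M/G=\mathbb R_{\ge0}^d$ with coordinates $|v_k|^2$. The characteristic polynomial $\chi$ of $J(A,v)$ satisfies
$$\frac{\chi(z)}{\prod_k(z-a_k)}=1-\sum_k\frac{\epsilon_k|v_k|^2}{z-a_k}. \tag{11}$$
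Thus $\chi$ is an injective affine function of these coordinates, and $M$ is admissible over $\mathfrak g$. The polynomials that occur are exactly the real monic polynomials of degree $d$ with $(-1)^{d-k}\epsilon_k\chi(a_k)\le0$ for all $k$.

Let $r$ be the number of $k$ with $(\epsilon_k,\epsilon_{k+1})=(1,-1)$. Counting sign changes shows that these inequalities force $d-2r$ real roots and allow $r$ arbitrary non-real conjugate pairs. Hence $\dim\mathfrak a=r$. By reordering the signs, every conjugacy class of Cartan subalgebras of $\mathfrak u(p,q)$ occurs as the $\mathfrak h$ of Theorem 1.

**Convexity fails on less split Cartan subalgebras.** In the last example take $d=4$ and $\epsilon=(1,-1,1,-1)$. The conditions become $\chi(a_k)\ge0$ for all $k$.

Let $\nu_1<\dots<\nu_4$ lie all in $(a_1,a_2)$ or all in $(a_3,a_4)$. They are then the eigenvalues of some $J(A,v)$, with eigenvectors $u_k=(\nu_k-A)^{-1}v$. Differentiating (11) gives
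$$\langle u_k,u_k\rangle=\frac{\chi'(\nu_k)}{\prod_l(\nu_k-a_l)},$$
which has sign $\epsilon_k$. So $\nu=\operatorname{diag}(\nu_1,\dots,\nu_4)$ belongs to $J(M)$.

Choose $\nu$ of the first kind such that some translate $\nu+t_1\mathrm{Id}$ is of the second kind. All translates $\nu+t\,\mathrm{Id}$ lie in the interior of one chamber of the compact Cartan subalgebra. But when $\nu_3+t<a_2<\nu_4+t$, the characteristic polynomial is negative at $a_2$, so the translate is not in $I$. Thus neither $J(M)$ nor $I$ meets this chamber in a convex set.

**Connectedness fails there too.** Take the symplectic cut of the same $M$ by the central circle at the levels $\langle v,v\rangle=\pm R$, with $R$ large, keeping the part between them. Restrict the action to $SU(2,2)$. The result is connected. It is admissible because $\operatorname{tr}J$ is now bounded.

Consider its reduced space at the traceless part of $\nu$. On this space the continuous function $\operatorname{tr}J$ takes the values $\operatorname{tr}\nu$ and $\operatorname{tr}\nu+4t_1$, but omits a value between them. So the reduced space is disconnected.

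Hence the restriction to the most split Cartan subalgebra cannot be dropped from either (b) or (c).
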